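\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}

\title{Beyond the fold: superpolynomially many solutions in the Lazer-McKenna problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $F(u)=-\Delta u-f(u)$ with Dirichlet conditions, and let $\phi$ be the ground state. If $f$ is strictly convex and $f'$ crosses only the first eigenvalue, $F$ is a global fold. Lazer and McKenna conjectured that, if $f'$ crosses the first $k$ eigenvalues, then $-t\phi$ has at least $2k$ preimages for large $t$. We prove that on every smooth bounded domain of dimension $n\ge3$, and for all large $k$, it has at least $\exp(k^\gamma)$ preimages, where $\gamma>0$ depends only on $n$. No symmetry, convexity or nondegeneracy is assumed.

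The solutions correspond to equilibria of a Coulomb gas. They are told apart by the numbers of charges lying on small spheres, which float inside cavities of the gas.
\end{abstract}

{\noindent\bf MSC-class:} 35J61, 35B25, 35R35, 31B15, 58E05.

\section{Introduction}

Let $\Omega\subset\RR^n$ be a smooth bounded domain, with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\dots$ and ground state $\phi>0$. A $C^1$ function $f:\RR\to\RR$ {\it jumps from $a$ to $b$} if $f'$ has the finite limits $a$ at $-\infty$ and $b$ at $+\infty$. For a fixed $p>n$, set
\[ F: W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega)\to L^p(\Omega),\qquad F(u)=-\Delta u-f(u). \]
If $f$ is strictly convex and $a<\lambda_1<b<\lambda_2$, then $F$ is a global fold, and no point has more than two preimages. This is the Ambrosetti-Prodi theorem (\cite{AP}, \cite{MM}, \cite{BP}). Calanchi, Tomei and Zaccur \cite{CTZ} extended it to large classes of operators. They view folds as special cases of {\it finite spectral interaction}, in which the nonlinearity crosses finitely many eigenvalues. We ask how many preimages appear when it crosses $k$ of them.

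The classical test case is
\begin{equation}\label{LM} F(u)=-t\phi+h,\qquad t\to+\infty . \end{equation}
Lazer and McKenna (\cite{LM1}, \cite{LM2}) conjectured that there are at least $2k$ solutions if $a<\lambda_1$ and $\lambda_k<b<\lambda_{k+1}$. In dimension one, $2k$ is the right count (\cite{LM2}, \cite{CFS}). In higher dimensions there are at least four solutions for $k\ge2$ (\cite{Ho}, \cite{So}), and Dancer \cite{Da} disproved the conjecture with examples having only four. On a fixed domain, however, the number of solutions tends to infinity with $b$: see Molle and Passaseo (\cite{MP1}, \cite{MP2}), and Dancer and Yan \cite{DY2} in the plane. There are similar results for $b=\infty$ (\cite{DY1}, \cite{dPM}). These constructions fix a number of peaks and then send a parameter to infinity, so they give no rate of growth.

We show that the growth is faster than any power of $k$.

\begin{theo}\label{theo:main}
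For each $n\ge3$ there is $\gamma>0$ with the following property. Given $\Omega\subset\RR^n$ and $a<\lambda_1$, there is $k_0$ such that, if $k\ge k_0$, $f$ jumps from $a$ to some $b\ge\lambda_k$ and $h\in L^p(\Omega)$, then \eqref{LM} has at least $\exp(k^\gamma)$ solutions for all sufficiently large $t$.
\end{theo}

In particular, for given $\Omega$ and $a$, the bound $2k$ fails for at most finitely many $k$. Notice that $b$ may be an eigenvalue. Theorem \ref{theo:main} is obtained by perturbing solutions of the piecewise linear equation which governs the limit $t\to\infty$.

\begin{theo}\label{theo:model}
For each $n\ge3$ there is $\gamma'>0$ such that, given $\Omega\subset\RR^n$ and $a<\lambda_1$, the problem
\begin{equation}\label{model} -\Delta u=bu^+-au^--\phi\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega \end{equation}
has at least $\exp(b^{\gamma'})$ solutions for all sufficiently large $b$.
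\end{theo}

Our exponents are small and we do not claim that they are optimal. The proof does not cover $n=2$.

The core of the argument is a lower bound for the number of equilibria of repelling point charges. The closest result we know is due to Cl\'ement and Steinerberger \cite{CS}. Using the symmetries of a flat torus, they find $\exp(c\sqrt N)$ equilibria of $N$ points for Riesz exponents larger than $5\log N$. Here the interaction is Coulombian and there is no symmetry. We borrow several ideas. The dual functional of Section \ref{sec:peaks} comes from the plasma problem \cite{BB}. Our cavities are neutral inclusions, in the spirit of the coated spheres of Hashin and Shtrikman \cite{HS}. To keep charges apart we adapt arguments of Dahlberg \cite{Dah} and of Lieb (see \cite{RS}).

In Section \ref{sec:strategy} we reduce the search for critical points to three hypotheses. Section \ref{sec:peaks} converts \eqref{model} into a problem about point charges, and Section \ref{sec:cages} describes the relevant configurations. The hypotheses are verified in Sections \ref{sec:CO}, \ref{sec:IZ} and \ref{sec:IY}, and the last of these ends with the proofs of both theorems.

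\section{The overall strategy}\label{sec:strategy}

Our solutions are negative except on many small {\it peaks}, which behave like repelling charges in a confining potential. In the state of least energy, the charges fill a region $P$, the {\it plateau}. Now empty a small ball in $P$, and spread its charge on the concentric sphere which encloses half of its volume. By Newton's theorem the field outside the ball is unchanged, and the fields on the two sides of the sphere are opposite. We thus have a new equilibrium, at least for continuous charge distributions. We call the charged sphere a {\it cage}. We shall build exact discrete equilibria with $K$ cages, prescribing the number of charges on each. This can be done in at least $2^K$ ways, and $K$ will be a power of $b$.

Cages are unstable, and the microscopic arrangement of the charges is unknown. So neither minimization nor the implicit function theorem applies directly. Instead we maximize over the unstable variables $\zeta$ and minimize over the remaining variables $y$.

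Let $\cY$ be a compact subset of a finite dimensional manifold. For $y\in\cY$, let $\cZ(y)$ be a compact convex body in a Euclidean space, depending continuously on $y$. For a $C^1$ function $\cL(y,\zeta)$, set $\cM(y)=\max_{\cZ(y)}\cL(y,\cdot)$.

\begin{prop}\label{prop:minmax}
Suppose that every minimum point $y$ of $\cM$ satisfies the hypotheses below.
\begin{itemize}
\item[(CO)] $\cL(y,\cdot)$ is uniformly concave on $\cZ(y)$.
\item[(IZ)] Its maximum point $\zeta(y)$ is interior to $\cZ(y)$.
\item[(IY)] The point $y$ is interior to $\cY$.
\end{itemize}
Then the pairs $(y,\zeta(y))$ form a nonempty compact set $\cS$ of critical points of $\cL$. If $\cL$ is $C^2$ near $\cS$, every function which is $C^2$-close to $\cL$ there has a critical point close to $\cS$.
\end{prop}

\begin{proof}
The function $\cM$ is continuous. For $y'$ near a minimum point $y$, the maximum points of $\cL(y',\cdot)$ lie in a fixed small ball around $\zeta(y)$, contained in $\cZ(y')$, and they tend to $\zeta(y)$ as $y'\to y$. Hence $\cM$ is differentiable at $y$, with derivative $\partial_y\cL(y,\zeta(y))$, which must vanish.

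For a perturbation $\tilde\cL$, solve $\partial_\zeta\tilde\cL=0$ by the implicit function theorem, for $y$ in a small compact neighborhood of the set of minimum points. The resulting function $\tilde\cL(y,\tilde\zeta(y))$ is uniformly close to $\cM$, so it has an interior minimum.
\end{proof}

\section{Peaks as point charges}\label{sec:peaks}

Set $\eps=(b-a)^{-1/2}$, $L=-\Delta-a$ and $\psi=\phi/(\lambda_1-a)$. Throughout, $\eps$ is small and the constants $c,C>0$ do not depend on it. Let $S$ be the unit sphere, with surface measure $\sigma$, and set $\nu=(n-2)/2$ and $g(x)=|x|^{2-n}/((n-2)|S|)$. The Green function $G>0$ of $L$ is the sum of a radial fundamental solution and a smooth function. On compact subsets of $\Omega$,
\begin{equation}\label{green} |\nabla^jG(x,x')|\le C|x-x'|^{2-n-j},\qquad |\nabla^j(G-g)(x,x')|\le C|x-x'|^{3-n-j}. \end{equation}
Equation \eqref{model} reads $u=Gv-\psi$, $\eps^2v=u^+$. These are the optimality conditions, on the cone $v\ge0$, for
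\[ I(v)=\tfrac12\langle v,Gv\rangle-\langle\psi,v\rangle-\tfrac12\eps^2\|v\|_2^2 . \]
Let $j_0<j_1$ be the first positive zeros of the Bessel functions $J_\nu$ and $J_{\nu+1}$. Fix a ball $B_*=B(0,j_*)$ with $j_0<j_*<j_1$.

\begin{lemma}\label{lem:bessel}
The form $\Sigma(\pi)=\frac12\|\pi\|_2^2-\frac12\langle\pi,g*\pi\rangle$ is coercive on the functions $\pi\in L^2(B_*)$ which are orthogonal to all affine functions.
\end{lemma}

\begin{proof}
Let $\lambda^{-2}$ be the largest eigenvalue of the compact form $\langle\pi,g*\pi\rangle$ on this space. An eigenfunction satisfies $g*\pi=\lambda^{-2}\pi$ up to an affine function. So it can be taken of the form $|x|^{-\nu}J_{\nu+\ell}(\lambda|x|)Y$, for a spherical harmonic $Y$ of degree $\ell$. If $\ell\le1$, orthogonality gives $J_{\nu+\ell+1}(\lambda j_*)=0$. If $\ell\ge2$, matching with the exterior harmonic function gives $J_{\nu+\ell-1}(\lambda j_*)=0$. In both cases $\lambda j_*\ge j_1$, so $\lambda>1$.
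\end{proof}

\begin{prop}\label{prop:charges}
Fix a compact set $\Omega'\subset\Omega$ and $D>0$, and let $V=D-\psi$. There are a number $q$, comparable to $\eps^{n-2}$, and a $C^1$ function
\[ H=\frac12\sum_{i\ne j}q_iq_jG(x_i,x_j)+\sum_iq_iV(x_i)+\frac D{2q}\sum_i(q_i-q)^2+\cR , \]
defined for $N\le C/q$ charges $q_i\in(q/3,3q)$ at points $x_i\in\Omega'$ with mutual distances larger than $\delta_0=\eps^{1-1/n}$, with the following properties.
\begin{enumerate}[(a)]
\item A critical point of $H$ in the variables $(x_i,q_i)$ yields a solution $u$ of \eqref{model}. The $x_i$ are the barycenters of $u^+$ on the components of $\{u>0\}$.
\item We have $|\cR|+|\partial_{q_i}\cR|\le C\eps^{1/n}$. The gradient $\nabla_x\cR$ is locally Lipschitz in $x\in\RR^{nN}$, with constant $Cq\eps^{1/n}$.
\item Moving one point by a distance $\delta$ changes $\cR$ by at most $Cq\eps^{1/n}\min(\delta,q^{2/n})$.
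\end{enumerate}
\end{prop}

\begin{proof}
Let $p_*$ be the Dirichlet ground state of $B(0,j_0)$, with integral one, extended by zero. The function $g*p_*-g(j_0)$ equals $p_*$ in that ball and is negative outside. By Lemma \ref{lem:bessel}, $p_*$ minimizes $\Sigma$ on
\[ \mathcal C=\Big\{\,\tilde p\in L^2(B_*):\ \tilde p\ge0,\ \int\tilde p=1,\ \int x\tilde p=0\,\Big\}, \]
and $\Sigma(p_*)=-g(j_0)/2$. There is $\kappa=1+O(\eps^2)$ such that $\int w(x+\eps\xi)p_*(\xi)\,d\xi=\kappa w(x)$ whenever $Lw=0$. Define $q$ by $D/q=g(j_0)\kappa^{-2}\eps^{2-n}$, and set
\[ H=\frac{NDq}2+\max_{p_i\in\mathcal C}I(v),\qquad v=\sum_i\frac{q_i}{\kappa\eps^n}\,p_i\Big(\frac{\cdot-x_i}\eps\Big). \]
Writing $p_i=p_*+\pi_i$, we obtain the stated formula with
\[ \cR=\cR_0+\max_\pi\Big\{\sum_iT_i(\pi_i)+\sum_{i,j}T_{ij}(\pi_i,\pi_j)-\sum_i\frac{q_i^2}{\kappa^2\eps^{n-2}}\big(\Sigma(p_i)-\Sigma(p_*)\big)\Big\}, \]
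where the $T_i$ are linear and the $T_{ij}$ bilinear. The term $\cR_0$ is a sum of one-point terms of size $O(q\eps)$. Each depends on $x_i$ through a smooth function of size $O(q\eps^2+q^2)$. Thus $\cR_0$ satisfies (b) and (c).

Since $\pi_i$ annihilates affine functions, it feels the other peaks only through second derivatives of $G$. Set $\tilde\eps=\eps|\log\eps|$. As $\eps^2\sum_{j\ne i}q|x_i-x_j|^{-n}\le C\tilde\eps$, we get from \eqref{green}
\[ \|T_i\|+\sum_j\|T_{ij}\|\le Cq\tilde\eps , \]
and each derivative in the positions costs at most a factor $C/\delta_0$. By Lemma \ref{lem:bessel} the maximization is uniformly concave. Hence the maximizer is unique and $H$ is $C^1$. Testing the variational inequality for $\pi_i$ with $0$ gives $\max_i\|\pi_i\|\le C\tilde\eps$. Subtracting the inequalities at two nearby positions shows that $\pi$ is Lipschitz in $x$, in $\ell^2$ norms, with constant $C\tilde\eps/\delta_0$. So the terms in braces which contain $x_i$ add up to $O(q\tilde\eps^2)$, with gradient $O(q\tilde\eps^2/\delta_0)$, and the gradient of the maximum has Lipschitz constant $O(q\tilde\eps^2/\delta_0^2)$. This gives (b) and (c).

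Let $v$ be the maximizer and $u=Gv-\psi$. There are affine functions $e_i$, the Lagrange multipliers, with
\begin{equation}\label{kkt} \eps^2v=(u+e_i)^+\ \hbox{ on } x_i+\eps B_*,\qquad \kappa\,\partial_{q_i}H=-e_i(x_i),\qquad \kappa\,\nabla_{x_i}H=-q_i\nabla e_i . \end{equation}
As $p_i$ is close to $p_*$ in $L^2$, a bootstrap in the first equation shows that $u+e_i$, rescaled to $B_*$ and normalized, is $C^1$-close to $g*p_*-g(j_0)$. At a critical point all $e_i$ vanish. Then $u<0$ on the boundaries of the balls $x_i+\eps B_*$, and $Lu=-\phi<0$ outside them. By the maximum principle $u<0$ there, and (a) follows.
\end{proof}

\section{The plateau and its cages}\label{sec:cages}

The continuous counterpart of $H$ is $\cE(\mu)=\frac12\langle\mu,G\mu\rangle+\langle V,\mu\rangle$. Set $\varrho=\phi+aD$, so that $LV=-\varrho$. The next lemma describes the minimizer of $\cE$ on positive measures. It is proved in the Appendix.

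\begin{lemma}\label{lem:plateau}
For small $D>0$ there is a compact set $P\subset\Omega$, the closure of a nonempty open set with $C^1$ boundary, with the following properties. We have $\varrho>0$ on $P$. For $\mu_0=\varrho1_P$, the function $W_0=G\mu_0+V$ vanishes on $P$ and is positive elsewhere.
\end{lemma}

Fix such a $D$ and a compact neighborhood $\Omega'\subset\Omega$ of $P$. Set
\[ r=\eps^{\gamma_1},\qquad \eta=r^{\gamma_2},\qquad K=\lfloor\eta^{-1/8}\rfloor,\qquad \vartheta=\eta^{1/(4n)} . \]
A quantity is {\it negligible} if it is $O(\eps^cr^{-C})$, and {\it tiny} if it is $O(r^c\eta^{-C})$, with exponents depending only on $n$. Finitely many such exponents occur. We fix $\gamma_1,\gamma_2\in(0,1)$, depending only on $n$, so small that all negligible quantities are $O(r)$ and all tiny ones are $O(\eta^3)$. The symbol $o(1)$ refers to $\eps\to0$.

\bigskip
From now on {\it lengths are measured in units of $r$, and charge densities in units of $\varrho_*=\min_P\varrho$}. We keep the names of all objects, except that the charges $q_i,q$ become $m_i$ and $m=q/(\varrho_*r^n)$. Thus $L=-\Delta-ar^2$, $\min_P\varrho=1$, $|\nabla\varrho|\le Cr$ and $|\nabla^jV|\le Cr^{j-2}$. The second bound in \eqref{green} gains a factor $r$. With $\Gamma=D/(\varrho_*r^2)$,
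\[ H=\frac12\sum_{i\ne j}m_im_jG(x_i,x_j)+\sum_im_iV(x_i)+\frac\Gamma{2m}\sum_i(m_i-m)^2+\cR . \]
The natural spacings in the plateau and on a cage are $d=m^{1/n}$ and $s=m^{1/(n-1)}$. The numbers $d$ and $s/d$ are negligible. Proposition \ref{prop:charges}(b),(c) holds with $m$ in place of $q$ and a negligible factor in place of $\eps^{1/n}$.

Let $R=2^{1/n}$ and $Q=|B(0,R)|=\frac2n|S|$. Fix $1<R_1<R_2<R$, and $\delta_1>0$ with $1+2\delta_1<R_1$ and $R(1+\delta_1)^{-1/n}>R_2$. A {\it label} is a set $\{N_1,\dots,N_K\}$ of $K$ integers chosen among $\lfloor Q/m\rfloor+1,\dots,\lfloor Q/m\rfloor+2K$. There are at least $2^K$ labels, and all estimates will be uniform in the label. Given a label and an integer $N_0\le Cr^{-n}/m$, a {\it configuration} $y\in\cY$ consists of the following data.

\begin{itemize}
\item[(Y1)] Centers $c_\alpha$ and radii $\rho_\alpha$, $1\le\alpha\le K$, with $B(c_\alpha,R_2)\subset P$, $\varrho(c_\alpha)\le1+\delta_1$, $|\rho_\alpha-1|\le\delta_1$, and $|c_\alpha-c_{\alpha'}|\ge R+R_2$ for $\alpha\ne\alpha'$.
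\item[(Y2)] For each $\alpha$, a list of $N_\alpha$ directions $\theta_i\in S$ at mutual distances at least $\vartheta s$. The points $y_i=c_\alpha+\rho_\alpha\theta_i$ form the {\it cage} $\alpha$.
\item[(Y3)] A list of $N_0$ {\it free points} $y_i$ in $\Omega''=\Omega'\setminus\bigcup_\alpha B(c_\alpha,R_1)$, at mutual distances at least $\vartheta d$.
\item[(Y4)] A charge $m_i\in[m/2,2m]$ for each point.
\end{itemize}

Since $\frac{n-2}{n-1}<1-\frac1n$, the points are much farther apart than Proposition \ref{prop:charges} requires. We write $H(y)$ for their energy. A ball of radius $\delta\in[\vartheta s/4,10]$ carries charge at most $C\eta^{-1/4}\delta^{n-1}$. Hence, summing over $\vartheta s/4\le|x-y_j|\le\delta$,
\begin{equation}\label{sums} \sum m_j|x-y_j|^{2-n}\le C\eta^{-1/4}\delta,\qquad \sum m_j|x-y_j|^{1-n}\le C\eta^{-1/4}|\log\eps| . \end{equation}

The ideal cage has potential $\Theta^*=g*(\frac2n\sigma-1_{B(0,R)})$. It vanishes outside $B(0,R)$ and is positive for $1\le|x|<R$. Its radial derivatives on the two sides of $S$ are $\pm1/n$. Let $\sigma_\alpha$ be the translate of $\sigma$ to $c_\alpha$, and set
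\[ P^*=P\setminus\bigcup_\alpha B(c_\alpha,R),\qquad \mu^*=\varrho1_{P^*}+\frac2n\sum_\alpha\sigma_\alpha,\qquad W^*=W_0+\sum_\alpha\Theta^*(\cdot-c_\alpha). \]
Let $\Xi^*=\frac12\|\nabla\Theta^*\|_2^2$ and $H^*=\cE(\mu_0)+K\Xi^*$. A configuration is {\it standard} if $H(y)$ exceeds $H^*$ by at most a tiny amount.

\begin{prop}\label{prop:standard}
For each label there is $N_0$ for which $\cY$ contains a standard configuration. Every standard configuration has the following properties.
\begin{enumerate}[(a)]
\item The numbers $\rho_\alpha-1$ and $\varrho(c_\alpha)-1$ are tiny. After a tiny reduction of their radii, the balls $B(c_\alpha,R)$ are disjoint and lie in $P$.
\item For Lipschitz functions $\varphi$ vanishing on $\partial\Omega$, the difference $\sum m_i\varphi(y_i)-\int\varphi\,d\mu^*$ is a tiny multiple of $\|\nabla\varphi\|_2+\|\nabla\varphi\|_\infty$. In particular, unit balls carry bounded charge.
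\item On $\Omega'$, the function $V(x)+\sum_{|x-y_j|\ge\vartheta s/4}m_jG(x,y_j)-W^*(x)$ is uniformly tiny.
\item On $B(c_\alpha,1+2\delta_1)$, the sum of $V$ and the potential of all charges not in the cage $\alpha$ equals $|x-c_\alpha|^2/2n$, up to a bounded constant and an error which is tiny in $C^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take any $y\in\cY$. Let $\mu$ be the measure $\sum m_i\delta_{y_i}$ mollified at scale $d$, and let $W=G\mu+V$. By \eqref{sums}, $H(y)$ equals $\cE(\mu)+\frac\Gamma{2m}\sum(m_i-m)^2$ up to a negligible error.

Let $B_\alpha$ be the ball with center $c_\alpha$ and radius $R_\alpha=R\varrho(c_\alpha)^{-1/n}$. Let $\Theta_\alpha$ be the Newtonian potential of a charge $Q$ spread uniformly on $\partial B(c_\alpha,\rho_\alpha)$, minus that of $\varrho(c_\alpha)1_{B_\alpha}$. It vanishes outside $B_\alpha$, and is at least $c(R_\alpha-|x-c_\alpha|)^2$ between the two spheres. By Gauss' law,
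\[ \Xi_\alpha:=\tfrac12\|\nabla\Theta_\alpha\|_2^2=\frac{Q^2}{2|S|}\Big(\int_0^{\rho_\alpha}\frac{x^{2n}}{R_\alpha^{2n}}\,\frac{dx}{x^{n-1}}+\int_{\rho_\alpha}^{R_\alpha}\Big(1-\frac{x^n}{R_\alpha^n}\Big)^2\frac{dx}{x^{n-1}}\Big). \]
As a function of $\rho_\alpha$, this has a unique, nondegenerate minimum at $R_\alpha/R$, with value $\varrho(c_\alpha)^{1-2/n}\,\Xi^*$. So $\Xi_\alpha\ge\Xi^*+c(\rho_\alpha-1)^2+c(\varrho(c_\alpha)-1)$.

Set $\Theta=\sum\Theta_\alpha$ and $\|w\|_L^2=\langle w,Lw\rangle$, which is comparable to $\|\nabla w\|_2^2$. Completing squares,
\[ \cE(\mu)-\cE(\mu_0)=\langle W_0,\mu\rangle+\langle\Theta,\mu-\mu_0\rangle-\tfrac12\|\Theta\|_L^2+\tfrac12\|W-W_0-\Theta\|_L^2 . \]
The first term on the right is nonnegative, and so is the contribution of the free points to the second. If $Q_\alpha$ is the charge of the cage $\alpha$,
\[ \langle\Theta,\mu-\mu_0\rangle\ge\sum_\alpha\Big(2\Xi_\alpha+\int_{B_\alpha\setminus P}\Theta_\alpha-C|Q_\alpha-Q|-Cr\Big), \]
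\[ \tfrac12\|\Theta\|_L^2\le\sum_\alpha\Xi_\alpha-\frac12\sum_{\alpha\ne\alpha'}\int_{B_{\alpha'}}\Theta_\alpha+CKr^2 . \]
By (Y1), $\Theta_\alpha\ge0$ in all these integrals. The term $\frac\Gamma{2m}\sum(m_i-m)^2\ge c\Gamma\sum(Q_\alpha-mN_\alpha)^2$ absorbs $C\sum|Q_\alpha-Q|$, up to $O(Kr)$. Let $O_\alpha$ be the part of $B_\alpha$ lying outside $P$ or in another $B_{\alpha'}$. We have shown that
\[ \|\nabla(W-W_0-\Theta)\|_2^2+\sum_\alpha\Big((\rho_\alpha-1)^2+\varrho(c_\alpha)-1+\int_{O_\alpha}\Theta_\alpha\Big)\le C\big(H(y)-H^*+CKr\big). \]

For standard $y$ this gives (a), because $\partial P$ is $C^1$. It follows that $\|\nabla(W-W^*)\|_2$ is tiny. Also $\mu^*-\varrho-LW^*$ is a bounded function, supported in the balls $B(c_\alpha,R)$, with tiny $L^2$ norm. Since $LW=\mu-\varrho$, we obtain (b). By Sobolev's inequality, $W-W^*$ is tiny in $L^{2n/(n-2)}$. By the bound on the charge of small balls, its local $C^{1/2}$ norm is $O(\eta^{-1/4})$. So it is uniformly tiny, and (c) follows from \eqref{sums}. The function in (d) solves $Lw=-\varrho$ in $B(c_\alpha,R_1)$, where it differs from $-g*1_{B(c_\alpha,R)}$ by a tiny amount in $L^1$. Interior estimates give (d).

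To build a standard configuration, place $K$ disjoint balls of radius $R$ in $P$, within distance $CK$ of a minimum point of $\varrho$ on $P$. Take $\rho_\alpha=1$ and $m_i=m$. Cut $P^*$ and the spheres into regular cells of diameter about $\sqrt d$, discarding the cells which meet $\partial P^*$. In each cell put, on a grid, the number of points prescribed by $\mu^*/m$, rounded so that the cage $\alpha$ has $N_\alpha$ points. This defines $N_0$, and (Y1)--(Y4) hold. By \eqref{sums}, $H(y)-\cE(\mu^*)$ is negligible. As $\varrho=1+O(Kr)$ on the balls, $\cE(\mu^*)-H^*$ is tiny.
\end{proof}

For each label we fix this value of $N_0$.

\section{Hypothesis (CO): deforming the cages}\label{sec:CO}

The sphere $S$, with charge $\frac2n\sigma$, is in equilibrium in the potential $|x|^2/2n$. Let $E_\ell$ be the space of spherical harmonics of degree $\ell$, with the norm of $L^2(\sigma)$, and let $n_\ell=2\ell+n-2$. For a unit vector $Y\in E_\ell$, $\ell\ge1$, displace the sphere along the field
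\begin{equation}\label{X} X[Y]=Y\theta+\frac{\tau}{\ell(\ell+n-2)}\nabla_SY . \end{equation}
The second variation of its energy is
\begin{equation}\label{second} \frac4{n^2}\Big(\frac{(\tau-\nu)^2}{n_\ell}+\frac{2n-n_\ell}4\Big). \end{equation}
Indeed, at an equilibrium we may use any family with the same first order. Take radius $1+\lambda Y$ and charge $\frac2n(1+\lambda\tau Y)$ per solid angle. Use $|x-x'|^2=|x||x'||\theta-\theta'|^2+(|x|-|x'|)^2$ and the classical identities
\[ g*(Y\sigma)=\frac Y{n_\ell}\ \hbox{ on }S,\qquad \iint\frac{(Y(\theta)-Y(\theta'))^2}{|\theta-\theta'|^n}\,d\sigma\,d\sigma=\ell\,|S| . \]
In units of $4/n^2$, the self-energy contributes $(\tau-\nu)^2/n_\ell+n/4-\tau-\ell/2$, and the external potential contributes $1/2+\tau$.

The first order change of the charge is $-\dv(\frac2nX[Y]\sigma)$. Outside $B(0,R)$ it has the same potential as its {\it balayage}, the density $b_\ell Y$ on $\partial B(0,R)$, with $b_\ell=\frac2n(\ell+\tau)R^{1-n-\ell}$. Write $(\mu,\mu')=\langle\mu,g*\mu'\rangle$ and $\|\mu\|_g^2=(\mu,\mu)$. The squared norm of the balayage is $\frac4{n^2}(\ell+\tau)^2R^{-n_\ell}/n_\ell$. We now fix $\tau=\tau_\ell$ by $\ell+\tau_\ell=n_\ell/(2-2R^{-n_\ell})$. Then \eqref{second} minus this squared norm equals
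\begin{equation}\label{negative} \frac1{n^2}\Big(2n-\frac{n_\ell}{1-2^{-n_\ell/n}}\Big)\le-c_0<0\qquad\hbox{for }\ell\ge2, \end{equation}
since $x/(1-2^{-x})$ is increasing and equals $2$ at $x=1$. In words, every change of shape is unstable, provided that the free points move so as to screen it.

We build this screening into the coordinates. The constants $\ell_0$ (large), $\beta$ (small) and $\Lambda$ (large) will be chosen in this order. Take a smooth logarithmic cutoff $0\le\chi\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\beta,\infty)$, with $\int_0^\beta\chi'(x)^2x\,dx\le\beta$. For $Y\in E_\ell$ and $x=|x|\theta\ne0$, set
\[ \tilde X[Y](x)=b_\ell\,\frac{R^{n-1}}{|x|^{n-1}}\Big(\chi(|x|-R)\,Y\theta+\frac{|x|\,\chi'(|x|-R)}{\ell(\ell+n-2)}\nabla_SY\Big). \]
This field is divergence free, and $\dv(1_{|x|>R}\tilde X[Y])$ is exactly the balayage above. Extend $X$ and $\tilde X$ linearly to $E=E_2\oplus\dots\oplus E_{\ell_0}$.

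The variable $\zeta=(z,A)$ consists of a number $z_i$ for each point of each cage, and of a function $A_\alpha\in E$ for each cage. The {\it deformed} points are
\[ x_i=y_i+z_i\theta_i+X[A_\alpha](\theta_i)\quad\hbox{and}\quad x_i=y_i+\sum_\alpha\tilde X[A_\alpha](y_i-c_\alpha), \]
for points of the cage $\alpha$ and for free points respectively. We abbreviate differences as $x_{ij}=x_i-x_j$, $\theta_{ij}=\theta_i-\theta_j$ and so on. The set $\cZ(y)$ is defined by
\[ \|A_\alpha\|\le\eta,\qquad |z_i|\le\eta,\qquad |z_{ij}|\le\eta|\theta_{ij}|\ \hbox{ for $i,j$ in the same cage.} \]
Let $\Pi_\alpha z$ be the projection on $E_0\oplus\dots\oplus E_{\ell_0}$ of the measure $\sum m_iz_i\delta_{\theta_i}$, summed over the cage $\alpha$. Evaluating $H$ at the deformed points, set
\[ \cL(y,\zeta)=H-\Lambda\sum_\alpha\|\Pi_\alpha z\|^2,\qquad \|\zeta\|^2=\sum m_iz_i^2+\sum\|A_\alpha\|^2 . \]
The low modes of $z$ duplicate the variables $\rho_\alpha,c_\alpha,A_\alpha$. This is why they are penalized; the penalty will vanish at critical points.

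\begin{prop}\label{prop:concave}
For suitable $\ell_0,\beta,\Lambda$ and every standard $y$, the following hold.
\begin{enumerate}[(a)]
\item The derivatives $m_i^{-1}\partial_{z_i}\cL(y,0)$ and $\partial_{A_\alpha}\cL(y,0)$ are tiny.
\item The function $\cL(y,\zeta)+c\|\zeta\|^2$ is concave on $\cZ(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The contributions of $\cR$ are negligible. For pairs at bounded distance we may replace $G$ by $g$, with a tiny error, by \eqref{sums}.

For nearby pairs, the kernels in the sums in (a) are $O(|y_{ij}|^{2-n})$. This is because $X$ and $\tilde X$ are smooth and $\theta_{ij}\cdot\theta_i=\frac12|\theta_{ij}|^2$. Cut them off at a distance equal to a small power of $r$. By \eqref{sums} and Proposition \ref{prop:standard}, the sums differ by tiny amounts from the corresponding integrals against $\mu^*$. These are tiny, since $\nabla W^*=0$ on $P^*$ and the two values of $\nabla W^*$ on each sphere are opposite. This proves (a).

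For (b), take a direction $\dot\zeta=(\dot z,\dot A)$, and let $\xi_i$ be the resulting velocities of the points. On a cage, set $Z_i=\xi_i\cdot\theta_i$. We must bound from above
\[ \cB=\frac12\sum_{i\ne j}m_im_j\nabla^2G(x_i,x_j)[(\xi_i,\xi_j)]+\sum_im_i\nabla^2V(x_i)[\xi_i], \]
where brackets denote the value of a quadratic form. Split the pair terms with a smooth cutoff, into a close part $|y_{ij}|\le2\eta^{1/2}$ and a distant part $|y_{ij}|\ge\eta^{1/2}$.

\smallskip
{\it Close pairs.} On a cage, $\xi_{ij}=Z_{ij}\theta_i+O\big(|\theta_{ij}|(|Z_j|+\|\dot A_\alpha\|)\big)$, and $\theta_i$ is almost orthogonal to $x_{ij}$. Since $\nabla^2g(x)=-|S|^{-1}|x|^{-n}$ on $x^\perp$,
\begin{equation}\label{pair} \nabla^2g(x_{ij})[\xi_{ij}]\le-c\,|\theta_{ij}|^{-n}Z_{ij}^2+C|\theta_{ij}|^{2-n}\big(Z_j^2+\|\dot A_\alpha\|^2\big). \end{equation}
For free points near the cage $\alpha$, $|\xi_{ij}|$ is at most $C|y_{ij}|$ times the norms of $\dot A$ at the neighboring cages. By \eqref{sums}, close pairs contribute at most $C\eta^{1/4}\|\dot\zeta\|^2$.

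\smallskip
{\it Distant pairs.} Replacing the $x_i$ by the $y_i$ changes the kernel by $O(\eta|y_{ij}|^{-n}(1+|y_{ij}|)^{-1})$, and hence $\cB$ by $O(\eta^{1/4})\|\dot\zeta\|^2$. Next we pass to $\mu^*$. By Proposition \ref{prop:standard}(b) and Kantorovich duality, for each cage $S$ splits into sets $S_i$, of areas proportional to $m_i$, for which $\sum\int_{S_i}|\theta-\theta_i|\,d\sigma$ is tiny. Regard $\dot z$ as the function equal to $\dot z_i$ on $S_i$. The coefficient of $m_i\dot z_i^2$ in the truncated form is constant up to a tiny error, by Proposition \ref{prop:standard}(b),(d). All other coefficients come from kernels with Lipschitz constants $O(\eta^{-C})$. Thus, up to a tiny multiple of $\|\dot\zeta\|^2$, we are left with the truncated second variation $\cB^*$ of $\cE$ at $\mu^*$, along the corresponding velocity field $\xi$.

\smallskip
{\it The continuous form.} We compute up to $o(1)\|\dot\zeta\|^2$. On $P^*$ the truncation may be removed. Let $\dot\mu_0=-\dv(1_{P^*}\xi)$ and $\dot\mu_\alpha=-\dv(\frac2n\xi\sigma_\alpha)$, and let $\hat\mu_\alpha$ be the balayage of $\dot\mu_\alpha$ on $\partial B(c_\alpha,R)$. Let $\cB_\alpha$ be the truncated second variation of the sphere $\alpha$ alone, in the potential $|x-c_\alpha|^2/2n$. Since $\nabla^2W^*=0$ almost everywhere on $P^*$,
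\begin{align*}
\cB^*&=\sum_\alpha\cB_\alpha+\sum_{\alpha\ne\alpha'}(\dot\mu_\alpha,\dot\mu_{\alpha'})+2\sum_\alpha(\dot\mu_\alpha,\dot\mu_0)+\|\dot\mu_0\|_g^2\\
&=\sum_\alpha\big(\cB_\alpha-\|\hat\mu_\alpha\|_g^2\big)+\Big\|\dot\mu_0+\sum_\alpha\hat\mu_\alpha\Big\|_g^2 .
\end{align*}
In the second line we used that the balls overlap only to a tiny depth.

Consider the last norm. The part of $\hat\mu_\alpha$ due to $\dot z$ has total charge zero. By the trace and Poincar\'e inequalities on each ball, these parts add up to a distribution of squared norm at most $C_0\|\dot z\|^2$, with $C_0=C_0(n)$. By the construction of $\tilde X$, what remains is $\dv\sum_\alpha1_{O'_\alpha}\tilde X[\dot A_\alpha](\cdot-c_\alpha)$. Here $O'_\alpha$ is the part of the layer $R<|x-c_\alpha|<R+\beta$ which is not in $P^*$. It is covered by boundedly many other balls and by the complement of $P$, which is nearly a half-space at this scale. By Proposition \ref{prop:standard}(a), and since $n\ge3$, it meets the sphere of radius $R+x$ in a set of area at most $C(x+o(1))$. As $\|\dv w\|_g\le\|w\|_2$, the choice of $\chi$ gives
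\[ \Big\|\dot\mu_0+\sum_\alpha\hat\mu_\alpha\Big\|_g^2\le2C_0\|\dot z\|^2+C(\ell_0)\,\beta\,\|\dot A\|^2 . \]

By rotation invariance, harmonics of different degrees are orthogonal for $\cB_\alpha-\|\hat\mu_\alpha\|_g^2$. Split $\dot z=z'+z''$ into degrees at most $\ell_0$ and larger than $\ell_0$. By \eqref{pair}, for any fixed $\delta>0$ the contribution of $z''$ on one sphere is at most
\[ -c\iint_{|\theta-\theta'|>\delta}\frac{(z''(\theta)-z''(\theta'))^2}{|\theta-\theta'|^n}\,d\sigma\,d\sigma+C\|z''\|^2 , \]
with $c,C$ depending only on $n$. The double integral is a multiple of $\|z''\|^2$ of order $1/\delta$, minus a compact form. Taking $\delta$ small and then $\ell_0$ large, the contribution is at most $-(2C_0+1)\|z''\|^2$. In degrees up to $\ell_0$ the truncation has an effect $o(1)$, and \eqref{negative} bounds the contribution by $-\frac12c_0\|\dot A\|^2+C(\ell_0)\|z'\|^2$. Now choose $\beta$ with $C(\ell_0)\beta\le c_0/4$. Finally, $\Pi_\alpha\dot z$ equals $\frac2nz'$ up to a tiny multiple of $\|\dot z\|$, so a large $\Lambda$ takes care of $z'$.
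\end{proof}

Let $y^0$ be the configuration built in Proposition \ref{prop:standard}. By Proposition \ref{prop:concave}, $\cM(y^0)-H(y^0)$ is tiny. If $y$ minimizes $\cM$, then $H(y)=\cL(y,0)\le\cM(y)\le\cM(y^0)$. Hence {\it every minimum point of $\cM$ is standard and satisfies (CO)}.

\section{Hypothesis (IZ): cages at small scales}\label{sec:IZ}

From now on $y$ is a minimum point of $\cM$. In this section we fix a cage, and indices run over its points. We first show that these points are evenly spread at all scales above $s$.

\begin{lemma}\label{lem:even}
We have $|\theta_{ij}|\ge cs$ for $i\ne j$. Moreover, let $\eps\to0$, $\delta\to0$ and $\delta/s\to\infty$.
\begin{enumerate}[(a)]
\item For any base points $\theta\in S$, the measures $\delta^{1-n}\sum_jm_j\delta_{(\theta_j-\theta)/\delta}$ converge, up to rotations, to $2/n$ times Lebesgue measure on $\RR^{n-1}$.
\item Uniformly in $i$, $\ \sum_{j\ne i}m_j\theta_{ij}\big(|\theta_{ij}|^{-n}-(\delta^2+|\theta_{ij}|^2)^{-n/2}\big)\to0$.
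\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(x)=\sum_jm_jg(x-\theta_j)$. A direct computation gives
\begin{equation}\label{poisson} 2x\cdot\nabla U+(n-2)U=\cP,\qquad \cP(x)=\sum_jm_j\frac{1-|x|^2}{|S|\,|x-\theta_j|^n}. \end{equation}
Define $U_i$ and $\cP_i$ by omitting the term $j=i$. By Proposition \ref{prop:standard}, $(n-2)U_i(\theta_i)=2/n+o(1)$. We claim that
\begin{equation}\label{frost} U_i(\theta)\ge U_i(\theta_i)-\eta^{1/2}|\theta-\theta_i| \end{equation}
for every $\theta\in S$ at distance at least $\vartheta s$ from all $\theta_j$, $j\ne i$.

Replace $\theta_i$ by $\theta$ to obtain $y'\in\cY$, and let $(z',A')$ maximize $\cL(y',\cdot)$. Extend $z'$ to a function on $S$ whose sup norm and Lipschitz constant are at most $\eta$. Its values at the original directions define an element of $\cZ(y)$. Since $\cM(y')\ge\cM(y)$, moving the point $i$ from $\theta_i$ to $\theta$ along the deformed sphere does not decrease $\cL$. Join $\theta_i$ to $\theta$ by a path of length $O(|\theta-\theta_i|)$ which stays at distance $\vartheta s/4$ from the other directions. Along it, the derivative of $\cL/m_i-U_i$ is $O(\eta^{3/4}|\log\eps|+K\eta)$. The first term accounts for the distortion of the cage, by \eqref{sums}. The second accounts for all other terms, by Propositions \ref{prop:standard}(d) and \ref{prop:charges}(c). This proves \eqref{frost}.

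Let $\bar\theta$ minimize $U_i(\theta)+2\eta^{1/2}|\theta-\theta_i|$ on $S$. Then $U_i(\bar\theta)\le C$, and $U_i\ge U_i(\bar\theta)-2\eta^{1/2}|\cdot-\bar\theta|$ on $S$. By the minimum principle,
\[ U_i((1-\lambda)\bar\theta)\ge U_i(\bar\theta)-C\eta^{1/2}\lambda|\log\lambda|\qquad\hbox{for }0<\lambda\le1/2. \]
Integrating \eqref{poisson} along the radius, we find $\int_{1-\lambda}^1\cP_i(x\bar\theta)\,dx\le C\lambda$ for $\vartheta s\le\lambda\le1/2$. A point $\theta_j$ within distance $\lambda$ of $\bar\theta$ contributes at least $cs^{n-1}\lambda^{2-n}$ to this integral. Hence $|\bar\theta-\theta_j|\ge cs$ for all $j\ne i$. So \eqref{frost} applies to $\bar\theta$, and forces $\bar\theta=\theta_i$. This proves the separation. It also shows that \eqref{frost} holds on all of $S$ with the constant $2\eta^{1/2}$, so that $|\nabla_SU_i(\theta_i)|\le2\eta^{1/2}$.

Let $\underline U$ be the harmonic extension to the unit ball of $\max_i\big(U_i(\theta_i)-2\eta^{1/2}|\theta-\theta_i|\big)$. Then $w=U-\underline U$ is harmonic and nonnegative. For $|x|\le1-s$ we have $|\nabla\underline U|\le C\eta^{1/2}|\log\eps|=o(1)$, and
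\[ \cP=2/n+o(1)+2x\cdot\nabla w+(n-2)w . \]
By \eqref{poisson}, $|x|^\nu U_i$ increases along radii. Therefore $w((1-s)\theta_i)\le Cs$ for every $i$. At a maximum point $\bar x$ of $w$ on $|x|=1-s$, the radial derivative is nonnegative, so $\cP(\bar x)\ge1/n$. By the separation, the points at distance more than $Ms$ from $\bar x$ contribute at most $C/M$ to $\cP(\bar x)$. So some $\theta_i$ lies within $Cs$ of $\bar x$. Harnack's inequality now gives $0\le w\le Cs$ for $|x|\le1-s$.

Consequently $\nabla U=o(1)$ and $\cP=2/n+o(1)$ wherever $(1-|x|)/s\to\infty$. The measures in (a) give mass $O(M^{n-1})$ to balls of radius $M\ge1$. Thus any limit has Poisson integral $2/n$ in the half-space, which proves (a). The tangential part of the sum in (b) is a bounded combination of the tangential gradients of $U_i$ at $\theta_i$ and of $U$ at $(1-\lambda)\theta_i$, where $\lambda^2=(1-\lambda)\delta^2$. Its normal part is $O(\delta)$. This proves (b).
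\end{proof}

The normal displacements of a cage satisfy a discrete equation of half-Laplacian type. We obtain regularity from a Liouville theorem (\cite{Fa}, Theorem 1.1).

\begin{thmL}\label{theo:liouville}
If $(-\Delta)^{1/2}v=0$ in $\RR^{n-1}$ in the sense of distributions, and $|v(x)|\le C(1+|x|)^\omega$ with $\omega<1$, then $v$ is constant.
\end{thmL}

\begin{lemma}\label{lem:holder}
Fix $\omega\in(0,1)$. Let $(\cT z)_i=\sum_{j\ne i}m_j\kappa_{ij}(z_i-z_j)$, with symmetric weights $\kappa_{ij}=(1+O(\eta))|\theta_{ij}|^{-n}$. For small $\eps$ and all $z$,
\[ |z_i-z_j|\le C_\omega\big(\|\cT z\|_\infty+\|z\|_\infty\big)\big(|\theta_{ij}|+s|\log\eps|\big)^\omega . \]
\end{lemma}

\begin{proof}
Otherwise, along a sequence $\eps\to0$, there are $z$ with $\|\cT z\|_\infty+\|z\|_\infty\to0$ for which the largest quotient $|z_{ij}|/(|\theta_{ij}|+s|\log\eps|)^\omega$ equals one. Say it is attained at the indices $1,2$, and set $\delta=|\theta_{12}|+s|\log\eps|$. Then $\delta\to0$ and $\delta/s\to\infty$. Rescale the measure around $\theta_1$ as in Lemma \ref{lem:even}(a), and put $\xi_j=\theta_{j1}/\delta$ and $v_j=z_{j1}/\delta^\omega$. Then
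\[ |v_j|\le(1+|\xi_j|)^\omega,\qquad v_1=0,\qquad |v_2|=1,\qquad |\xi_2|\le1, \]
and $\cT v\to0$ uniformly, where $\cT$ now denotes the rescaled operator.

Let $\varphi$ be a test function on $\RR^n$, or a multiple of $(1+|x|^2)^{\omega'/2}$ with $\omega<\omega'<1$. Then $\cT\varphi$ converges locally uniformly to a fixed multiple of $(-\Delta)^{1/2}(\varphi|_{\RR^{n-1}})$. Indeed, the factor $1+O(\eta)$ causes an error $O(\eta|\log\eps|)$. Subtract the product of $\nabla\varphi(\xi_i)$ with the sum in Lemma \ref{lem:even}(b). What is left is a uniformly integrable kernel, to which Lemma \ref{lem:even}(a) applies.

Along a subsequence, the rescaled measures weighted by $v_j$ converge weakly to $\frac2nv_\infty\,dx$. For test functions, $|\cT\varphi|\le C(1+|\xi|)^{-n}$. The symmetry of $\cT$ thus gives $(-\Delta)^{1/2}v_\infty=0$, and $v_\infty$ is constant by Theorem \ref{theo:liouville}.

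Now take $\varphi=\lambda(1+|x|^2)^{\omega'/2}$ with $\lambda>0$. The maximum $M$ of $v_j-\varphi(\xi_j)$ is attained at a bounded point $\xi_i$. We may suppose that $M\to\bar M$ and $\xi_i\to\bar\xi$. The sum $\cT(v-\varphi)_i$ is bounded and has nonnegative terms. In the limit, $\bar M-v_\infty+\varphi\ge0$ and
\[ \int_{\RR^{n-1}}\frac{\bar M-v_\infty+\varphi(x)}{|x-\bar\xi|^n}\,dx<\infty . \]
So $\bar M=v_\infty-\varphi(\bar\xi)\le v_\infty$. Let $\lambda\to0$, and argue likewise with $-v$. We find that $v_1$ and $v_2$ both tend to $v_\infty$, a contradiction.
\end{proof}

\begin{prop}\label{prop:IZ}
Hypothesis (IZ) holds.
\end{prop}

\begin{proof}
For $\lambda\in[0,1]$, let $\zeta^\lambda$ maximize $\cL(y,\zeta)-(1-\lambda)\,\partial_\zeta\cL(y,0)\zeta$ on $\cZ(y)$. By Proposition \ref{prop:concave}, $\zeta^\lambda$ is continuous in $\lambda$, $\zeta^0=0$, and $\|\zeta^\lambda\|$ is tiny. It suffices to show that $\zeta^\lambda=(z,A)$ lies in $\frac12\cZ(y)$ whenever it is interior to $\cZ(y)$.

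In that case $m_i^{-1}\big(\partial_{z_i}\cL(y,\zeta^\lambda)-\partial_{z_i}\cL(y,0)\big)$ is tiny. The Newtonian interaction within the cage contributes
\[ -\frac1{|S|}\sum_{j\ne i}m_j\,\frac{x_{ij}\cdot\theta_i}{|x_{ij}|^n} \]
to $m_i^{-1}\partial_{z_i}\cL$. By Proposition \ref{prop:standard}(d), the other terms change by $O(|z_i|)$ plus a tiny amount between $0$ and $\zeta^\lambda$. Moreover
\[ x_{ij}\cdot\theta_i=z_{ij}+\tfrac12(\rho_\alpha+z_j)|\theta_{ij}|^2+O(\|A_\alpha\|\,|\theta_{ij}|),\qquad |x_{ij}|=\rho_\alpha|\theta_{ij}|\big(1+O(\|z\|_\infty+\eta^2)\big). \]
With $\kappa_{ij}=|x_{ij}|^{-n}$, we conclude that $\|\cT z\|_\infty\le C(\|z\|_\infty+\eta^2)$.

By Lemma \ref{lem:holder}, $z$ oscillates by at most $\frac12(\|z\|_\infty+\eta^2)$ on caps of a small fixed radius. Such caps carry charge at least $c$, and $\sum m_iz_i^2$ is tiny. Hence $\|z\|_\infty\le C\eta^2$. Using Lemma \ref{lem:holder} again, together with the separation,
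\[ |z_{ij}|\le C\eta^2s^{\omega-1}|\log\eps|\,|\theta_{ij}| . \]
Both $s$ and $\eta$ are comparable to fixed powers of $\eps$. So we may choose $\omega$ in advance with $s^{\omega-1}\le\eta^{-1/2}$, and then $|z_{ij}|\le\frac12\eta|\theta_{ij}|$.
\end{proof}

\section{Hypothesis (IY) and the count}\label{sec:IY}

\begin{prop}\label{prop:IY}
Hypothesis (IY) holds. At $(y,\zeta(y))$, each free point is at distance at least $cd$ from all other points.
\end{prop}

\begin{proof}
The inequalities in (Y1) and (Y2) are strict, by Proposition \ref{prop:standard}(a) and Lemma \ref{lem:even}. Let $x_j$ be the points deformed by $\zeta(y)$, and $W_i(x)=V(x)+\sum_{j\ne i}m_jG(x,x_j)$. The deformation acts on the free points as a map $\Phi$ on $\Omega''$, which is $C^1$-close to the identity.

Move a free point $y_i$ to a position $y_i'$ allowed by (Y3), obtaining $y'$. Then $\cZ(y')=\cZ(y)$. By Proposition \ref{prop:charges}(c) and \eqref{sums}, $\cL(y',\zeta)-\cL(y,\zeta)$ differs by $o(md^2)$ from a function of $\zeta$ with Lipschitz constant $mr^{-C}$. The value of this function at $\zeta(y)$ is $m_i(W_i(\Phi y_i')-W_i(x_i))$. By Proposition \ref{prop:concave}(b),
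\[ 0\le\cM(y')-\cM(y)\le m_i\big(W_i(\Phi y_i')-W_i(x_i)\big)+o(md^2)+\max_{\lambda\ge0}\,(mr^{-C}\lambda-c\lambda^2). \]
Since $m=d^n$ and $n\ge3$, it follows that
\begin{equation}\label{move} W_i(x_i)\le W_i(\Phi y_i')+d^2 . \end{equation}

By Proposition \ref{prop:standard}(c), $W_i\circ\Phi\ge W^*-o(1)$ on $\Omega''$, with equality up to $o(1)$ at distance at least $\vartheta s$ from the points. Here we use that the deformation changes the potential by $O(K\eta^{3/4})$. On $\Omega''$ the function $W^*$ is nonnegative. It vanishes on some unit ball and is at least $c$ near $\partial\Omega''$.

Let $x\in\Phi(\Omega'')$ satisfy $W_i(x)\le\min_{\Phi(\Omega'')}W_i+d^2$. By the above, $W_i(x)=o(1)$ and $x$ is at distance at least $c$ from the boundary. Since $LW_i=\sum_{j\ne i}m_j\delta_{x_j}-\varrho$, Green's formula bounds the mean of $W_i$ on $\partial B(x,d)$ by
\[ W_i(x)+Cd^2-c\,m\sum_{j\ne i}\big(|x-x_j|^{2-n}-d^{2-n}\big)^+ . \]
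This mean is at least $W_i(x)-d^2$. Hence $|x-x_j|\ge cd$ for all $j\ne i$. In particular, a minimum point of $W_i$ is the image of an allowed position. By \eqref{move}, the same conclusions then hold for $x=x_i$. So the constraints in (Y3) are strict.

Finally, $W_i(x_i)=O(1)$ for all points, so $\partial_{m_i}\cL=\Gamma(m_i/m-1)+O(1)$. The maximizer is unique and $\cZ$ does not depend on the charges, so this is also the derivative of $\cM$. As $\Gamma\to\infty$, $m_i$ is not an endpoint of $[m/2,2m]$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:model}}

By Proposition \ref{prop:minmax}, each label gives a set $\cS$ of critical points of $\cL$. We show that the corresponding deformed points and charges are critical for $H$. The argument is linear algebra, and it remains valid near $\cS$ for any $C^1$ function in place of $H$.

For a free point, $\partial_{y_i}\cL=0$ gives $\nabla_{x_i}H=0$. Fix a cage and let $w=2\Lambda\Pi_\alpha z$. The equations $\partial_{z_i}\cL=0$ and $\partial_{\theta_i}\cL=0$ give
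\[ \nabla_{x_i}H=m_i\big(w(\theta_i)\theta_i+O(\eta)\|w\|\big). \]
Write $w=w_0+e\cdot\theta+w_2$, with $w_0\in\RR$, $e\in\RR^n$ and $w_2\in E$. Vary $\rho_\alpha,c_\alpha,A_\alpha$ at the rates $w_0,e,w_2$. The penalty does not change. The point $x_i$ of the cage moves with velocity $O(\|w\|)$, whose component along $\theta_i$ is $w(\theta_i)$. Hence $\sum m_iw(\theta_i)^2=O(\eta)\|w\|^2$, and $w=0$ by Proposition \ref{prop:standard}(b). So $\nabla_{x_i}H=0$ and $\partial_{m_i}H=\partial_{m_i}\cL=0$ for all $i$. Proposition \ref{prop:charges}(a) now yields a solution $u$ of \eqref{model}.

The solution determines the points $x_i$. Join two of them when their distance is at most $\sqrt{sd}$. Free points are isolated in this graph, by Proposition \ref{prop:IY}. Each cage is a connected component, by Lemma \ref{lem:even}(a). Thus $u$ determines the label. There are at least $2^K$ labels, and $K\ge c\,b^{\gamma_1\gamma_2/16}$. \qed

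\subsection{Proof of Theorem \ref{theo:main}}

Return to the original units. Fix a large $b$ and a label. Substituting $tu$ for $u$, equation \eqref{LM} becomes
\[ Lu=f_t(u)-\phi+h/t,\qquad f_t(x)=f(tx)/t-ax,\qquad f_\infty(x)=\eps^{-2}x^+ . \]
Let $\varphi_i=\varphi((\cdot-x_i)/\eps)$, where $\varphi\in C_c^\infty(B_*)$ equals one near $\overline{B(0,j_0)}$. For given $(x_i,q_i)$, consider the following function of $u\in C_0^1(\overline\Omega)$ and of affine functions $e_i$:
\[ -\tfrac12\langle u,Lu\rangle-\langle\phi-h/t,u\rangle+\int_\Omega\hat f_t\Big(u+\sum_i\varphi_ie_i\Big)-\frac1\kappa\sum_iq_ie_i(x_i). \]
Here $\hat f_t$ is the primitive of $f_t$ vanishing at $0$. With $v=f_t(u+\sum\varphi_ie_i)$, its critical points solve
\begin{equation}\label{system} u=G(v+h/t)-\psi,\qquad \int\varphi_iv=q_i/\kappa,\qquad \int(x-x_i)\varphi_iv=0 . \end{equation}

For $t=\infty$, the solutions $u$ obtained from $\cS$ solve \eqref{system} with $e_i=0$. They form a compact subset of $C_0^1(\overline\Omega)$. Their gradients do not vanish on their zero sets, by the proof of Proposition \ref{prop:charges} and Hopf's lemma. Near such functions, $u\mapsto f_t(u)\in L^p$ is a $C^1$ map. By dominated convergence, this map and its derivative are jointly continuous in $(t,u)$ up to $t=\infty$.

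The linearization of \eqref{system} at these solutions is Fredholm of index zero. For an element of its kernel, $\dot v$ is supported in the peaks, is orthogonal to affine functions on each of them, and satisfies $\eps^2\|\dot v\|_2^2=\langle\dot v,G\dot v\rangle$. The uniform concavity in the proof of Proposition \ref{prop:charges} gives $\dot v=0$. Then $\dot u=0$ and $\dot e_i=0$.

The implicit function theorem thus solves \eqref{system} for large $t$ and for $(x_i,q_i)$ near the image of $\cS$. The solutions converge in $C^1$, as functions of these parameters, when $t\to\infty$. Let $H_t(x_i,q_i)$ be the critical value. Then
\[ \kappa\,\partial_{q_i}H_t=-e_i(x_i),\qquad \kappa\,\nabla_{x_i}H_t=-q_i\nabla e_i-\kappa\int v\,e_i\nabla\varphi_i . \]
For $t=\infty$, $v$ vanishes on the support of $\nabla\varphi_i$ and satisfies the optimality conditions in \eqref{kkt}, so $\nabla H_\infty=\nabla H$. Hence $H$ is $C^2$ near the image of $\cS$, and $H_t\to H$ in $C^2$ there, up to an additive constant.

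Replace $H$ by $H_t$ in $\cL$. Proposition \ref{prop:minmax} and the argument of the previous subsection give a critical point of $H_t$ near the image of $\cS$. The last integral above is $o(1)\|e_i\|$ as $t\to\infty$, so all $e_i$ vanish at this point. We obtain a solution of \eqref{LM} which, after division by $t$, is close to the solutions of \eqref{model} with the given label.

Different labels give disjoint compact sets of solutions of \eqref{model}. So \eqref{LM} has at least $2^K$ solutions for large $t$. By Weyl's law $b\ge\lambda_k\ge ck^{2/n}$, and any $\gamma<\gamma_1\gamma_2/(8n)$ will do. \qed

\bigskip
The assumption $n\ge3$ makes the charge of a peak a power of $\eps$. In the plane it is of order $1/|\log\eps|$, and there is no room for our hierarchy of scales. We do not know whether the number of solutions can be bounded below by $\exp(ck)$.

\bigskip
\noindent{\bf Appendix: Smoothness of the plateau}

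\medskip
We use Caffarelli's regularity theorem for the obstacle problem (\cite{Ca}; see also \cite{Bl}).

\begin{thmL}\label{theo:caff}
Let $W\ge0$ be bounded and solve $\Delta W=\omega1_{\{W>0\}}$ in $B(0,1)$, where $\omega\ge c>0$ is Lipschitz and $0\in\partial\{W>0\}$. There is $\rho_0>0$, depending only on $n$ and these bounds, with the following property. If $\{W=0\}$ fills at least a quarter of $B(0,\rho)$ for some $\rho\le\rho_0$, then near $0$ it is the region on one side of a $C^1$ graph.
\end{thmL}

\begin{proof}[Proof of Lemma \ref{lem:plateau}]
Let $w$ minimize $\frac12\langle w,Lw\rangle-\langle\phi,w\rangle$ among the functions $w\le D$ in $H_0^1(\Omega)$, and let $P=\{w=D\}$. Then $w\ge0$, $Lw=\phi-\varrho1_P$ and $W_0=D-w$. Outside $P$ we have $\Delta W_0=\phi+aw$.

Set $\delta=D^{1/3}$. If $x\notin P$ and $\phi+aw\ge\lambda>0$ on a ball $B(x,\rho)\subset\Omega$, the maximum principle gives the usual nondegeneracy bound $\sup_{B(x,\rho)}W_0\ge\lambda\rho^2/2n$. Now $W_0\le D$, and $\phi$ is comparable to the distance to $\partial\Omega$. Hence $P$ contains all points at distance at least $C\delta$ from $\partial\Omega$.

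Dilate $w/D$ by the factor $1/\delta$ around boundary points, and let $D\to0$. Any limit $\bar w$ is defined on a half-space $x_n\ge0$ and takes values in $[0,1]$. It vanishes on $x_n=0$ and equals one for $x_n\ge C$. For some $\lambda>0$ it satisfies $-\Delta\bar w\le\lambda x_n$, with equality where $\bar w<1$. By the maximum principle in a strip, such a function is unique. So it depends only on $x_n$, and $\{\bar w=1\}$ is a half-space $x_n\ge c>0$.

By nondegeneracy, the dilated sets $P$ and their boundaries converge locally to this half-space and its boundary. For small $D$, it follows that $\varrho\ge c\delta$ on $P$, and that Theorem \ref{theo:caff} applies, after rescaling, at every point of $\partial P$.
\end{proof}

\end{document}
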